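\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{de}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\mc}{\mathbf{H}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Prescribed mean curvature in $\hyp^{p,q}$]{Prescribed mean curvature submanifolds in pseudo-hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
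We solve the asymptotic Plateau problem for spacelike $p$-submanifolds of prescribed mean curvature in $\hyp^{p,q}$, for all $p\ge2$, $q\ge1$ and every admissible boundary. The mean curvature vector may depend on the point and on the tangent plane, and nothing is assumed about it at infinity. We only require that it grow at most linearly with the tilt of the plane, and this exponent is optimal. We also determine exactly which growth rates of the mean curvature force an entire spacelike submanifold to be complete. Finally, we prove uniqueness for a class of equations which includes constant mean curvature hypersurfaces, maximal submanifolds and solitons of the mean curvature flow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Historical background}
The main difficulty in constructing spacelike submanifolds of given mean curvature is that their tangent planes may become lightlike. In Minkowski space, Cheng and Yau \cite{CY} proved that entire hypersurfaces of constant mean curvature (CMC) are complete, and Bartnik and Simon \cite{BaSi} solved the Dirichlet problem for bounded mean curvature. Gerhardt \cite{Ger} and Bartnik \cite{Bar} treated curved Lorentzian manifolds. See \cite{MM,CIM} for recent work on prescribed mean curvature, and \cite{Bay} for scalar curvature.

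In higher codimension, Jost and Xin \cite{JX} extended the Cheng--Yau theorem to submanifolds of $\R^{p,m}$ with parallel mean curvature. Li \cite{Li} solved the Dirichlet problem for maximal graphs with smooth acausal boundary data.

The asymptotic problem for CMC hypersurfaces of Anti-de Sitter space $\hyp^{p,1}$ was solved for all admissible boundaries by Trebeschi \cite{Tre}, after \cite{ABBZ,BoSc,Tam}. He also proved that entire CMC hypersurfaces are complete. In the pseudo-hyperbolic space $\hyp^{p,q}$, complete maximal submanifolds were classified by Seppi, Smith and Toulisse \cite{SST}, after the results \cite{CTT,LTW} on surfaces.

\subsection*{Main results}
Fix $p\ge2$ and $q\ge1$, and let
\[\hyp^{p,q}=\{X\in\R^{p,q+1}:\pr{X,X}=-1\}.\]
Spacelike planes and submanifolds always have dimension $p$. A spacelike submanifold of $\hyp^{p,q}$ is \emph{entire} if it is connected and properly embedded. Its mean curvature vector $\mc$ is the trace of its second fundamental form. Its asymptotic boundary is always \emph{admissible}: it is the graph of a $1$-Lipschitz map $\sph^{p-1}\to\sph^q$ whose image contains no antipodal pair.

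The \emph{tilt} $\nu(P)\ge1$ of a spacelike plane $P$ is the largest Euclidean norm of a unit vector of $P$. A \emph{curvature field} is a smooth map $\h$ which assigns to each point $X$ and each spacelike tangent plane $P$ at $X$ a tangent vector $\h(X,P)$ orthogonal to $P$. We call $\h$ \emph{tame} if for every compact set $K$ there is a constant $L$ such that
\[|\h(X,P)|\le L\,\nu(P)\qquad\text{for all $X\in K$ and all $P$.}\]

\begin{thmx}\label{teo:A}
Let $\h$ be a tame curvature field on $\hyp^{p,q}$. Every admissible boundary is the asymptotic boundary of a smooth entire spacelike submanifold $\Sigma$ such that $\mc(X)=\h(X,T_X\Sigma)$ for all $X\in\Sigma$.
\end{thmx}

There is no assumption of sign, smallness or monotonicity, none on the derivatives of $\h$, and none at infinity. For $q=1$, let $N$ be the future unit normal. Then $hN$ is tame for \emph{every} smooth function $h$, and constant $h$ gives the existence part of \cite[Theorem~A]{Tre}. For any $q$, the normal component $Z^\perp$ of any smooth vector field $Z$ is tame, and $Z=0$ gives the existence theorem of \cite{SST}. Neither result is used in our proof.

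Theorem~\ref{teo:A} fails if $\nu$ is replaced by $\nu^{1+\alpha}$, for any $\alpha>0$ (Proposition~\ref{pro:superlinear}). We do not study growth rates between these two.

Our second result replaces the CMC hypothesis in \cite[Theorem~B]{Tre} by the optimal growth condition, in every codimension. Given a point $o$ of an entire submanifold $\Sigma$, define $\varrho\ge0$ on $\Sigma$ by $\cosh\varrho(X)=-\pr{X,o}$. This is the length of the geodesic of $\hyp^{p,q}$ from $o$ to $X$.

\begin{thmx}\label{teo:B}
Let $\kappa\colon[0,\infty)\to(0,\infty)$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item every entire spacelike submanifold of $\hyp^{p,q}$ which satisfies $|\mc|\le\kappa(\varrho)$, for some base point, is complete;
\item $\int_0^\infty ds/\kappa(s)=\infty$.
\end{enumerate}
\end{thmx}

In particular, bounded mean curvature implies completeness, with no control on the derivatives of $\mc$.

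The solution in Theorem~\ref{teo:A} need not be unique, even for $\h=hN$ with $h$ bounded (Remark~\ref{oss:nonunique}). It is unique in the following cases, where $\Omega(\Lambda)$ denotes the invisible domain of $\Lambda$ (Section~\ref{sec:hyp}).

\begin{thmx}\label{teo:C}
Let $\Lambda$ be an admissible boundary and $Z$ a Killing field of $\hyp^{p,q}$.
\begin{enumerate}
\item $\Lambda$ bounds exactly one entire spacelike submanifold with $\mc=Z^\perp$.
\item Let $q=1$, and let $h$ be a smooth function on $\hyp^{p,1}$ whose restriction to $\Omega(\Lambda)$ is bounded and non-decreasing along future-directed timelike curves. Then $\Lambda$ bounds exactly one entire spacelike hypersurface with $\mc=hN+Z^\perp$.
\end{enumerate}
\end{thmx}

The first item classifies the entire solitons of the mean curvature flow, that is, the submanifolds which move by isometries. The second contains \cite[Theorem~A]{Tre}. We do not address the foliation theorem of \cite{Tre}.

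We deduce Theorem~\ref{teo:A} from a result in flat space, which extends to every codimension the criterion of Bartnik and Simon. Let $D\subset\R^p$ be open, and let $\varphi$ be a map to $\R^m$ defined at least on $\pd D$. A \emph{null chord} of $\varphi$ is a segment $[a,b]$ with distinct endpoints in $\pd D$, such that $(a,b)\subset D$ and $|\varphi(a)-\varphi(b)|=|a-b|$.

\begin{thmx}\label{teo:D}
Let $D\subset\R^p$ be a bounded open set, $\varphi\colon\pd D\to\R^m$ a $1$-Lipschitz map, and $\h$ a tame curvature field on $D\times\R^m\subset\R^{p,m}$. Then $\varphi$ has a $1$-Lipschitz extension to $\overline D$ whose graph over $D$ is smooth, spacelike and satisfies $\mc=\h$ if and only if $\varphi$ has no null chord.
\end{thmx}

\subsection*{Main ingredients}\

\noindent\textit{Gradient estimate.} We estimate the gradient of the squared pseudo-distance from a point. This function and the Bochner computation come from \cite{CY,JX}, where the mean curvature is differentiated. We run the computation only on a blow-up limit, which is maximal, so that no derivative of $\mc$ appears. The blow-up is controlled by the usual point-picking argument and by the Bernstein theorem of \cite{JX}.

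\smallskip
\noindent\textit{Compactness.} If $|\mc|\le L\nu$, we show that a graph stays close to its tangent plane up to intrinsic distance $c/\nu$. Such a piece has definite Euclidean length, so the tilt can only blow up along null segments. For hypersurfaces, statements of this kind go back to \cite{BaSi,Bar}. Linear growth already appears in \cite{Bar}, together with a condition on $\nabla\mc$.

\smallskip
\noindent\textit{Existence.} A conformal change of metric adds a term of linear growth to $\mc$. Hence stereographic projection turns Theorem~\ref{teo:A} into a case of Theorem~\ref{teo:D}. To prove the latter we solve a truncated and penalized system on a torus, in the spirit of the method of sub- and supersolutions. This avoids boundary estimates.

\smallskip
\noindent\textit{Uniqueness.} We apply the maximum principle to the scalar product of a pair of points, as in \cite{LTW,SST,Tre}. A linear penalization ensures that a maximum exists, so completeness is not needed.

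\subsection*{Organization of the paper}
Sections~\ref{sec:graphs} and~\ref{sec:hyp} contain preliminaries, and Section~\ref{sec:uni} deals with uniqueness. The gradient estimate and completeness are in Section~\ref{sec:est}, and compactness is in Section~\ref{sec:comp}. Theorems~\ref{teo:D} and~\ref{teo:A} are proved in Section~\ref{sec:ex}. The examples showing sharpness are in Appendix~\ref{app}.

\section{Spacelike graphs}\label{sec:graphs}

Points of $\R^{p,m}=\R^p\times\R^m$ are written $X=(x,t)$, and $\pr{X,X}=|x|^2-|t|^2$. We write $\|v\|$ for the Euclidean norm of a vector and $|v|=|\pr{v,v}|^{1/2}$. Submanifolds are embedded, without boundary and at least $C^2$. Unless stated otherwise, constants depend only on $p$ and $m$.

A set is \emph{achronal} if $\pr{X-Y,X-Y}\ge0$ for any two of its points. Equivalently, it is the graph of a $1$-Lipschitz map on a subset of $\R^p$.

\subsection{Tilt}
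If $P$ is a spacelike plane, $P^\perp$ is negative definite. Hence the orthogonal projection onto $P$ does not decrease the length of spacelike vectors. Every spacelike plane $P'$ is the graph of a linear map $P\to P^\perp$. We call its operator norm, with respect to $|\cdot|$, the \emph{slope} of $P'$ over $P$.

\begin{lem}\label{lem:tilt}
Let $P$ be a spacelike plane and $\nu=\nu(P)$.
\begin{enumerate}
\item $\|v\|\le\nu|v|$ for all $v\in P\cup P^\perp$.
\item $|v^\perp|\le\nu\|v\|$ for $v\in\R^{p,m}$, and $|V|\le|(0,V)^\perp|$ for $V\in\R^m$.
\item There is a linear map $J\colon P^\perp\to P$ with $|Jn|\le|n|$ and $\|n-Jn\|\le\sqrt2\,|n|$.
\item If $P'$ has slope at most $1/2$ over $P$, then $\nu/2\le\nu(P')\le2\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
By the singular value decomposition, $P$ and $P^\perp$ have orthonormal bases
\[e_i=\cosh\theta_i\,a_i+\sinh\theta_i\,b_i,\qquad n_j=\sinh\theta_j\,a_j+\cosh\theta_j\,b_j.\]
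Here $(a_i)$ and $(b_j)$ are orthonormal bases of $\R^p$ and $\R^m$, $\theta_1\ge\theta_2\ge\dots\ge0$, and $\theta_i=0$ for $i>\min(p,m)$. Each of the two bases is also orthogonal for the Euclidean product. So $\nu^2=\cosh2\theta_1$, and (1) follows.

For (2), note that $|v^\perp|$ is the maximum of $\pr{v,n}$ over unit vectors $n\in P^\perp$, and that $|(0,V)^\perp|^2=|V|^2+|(0,V)^\top|^2$.

For (3), set $Jn_j=e_j$ for $j\le\min(p,m)$, so that $n_j-Jn_j=e^{-\theta_j}(b_j-a_j)$, and set $Jn_j=0$ otherwise.

For (4), write a vector of $P'$ as $v+n$, with $v\in P$, $n\in P^\perp$ and $|n|\le|v|/2$. Then $\frac{\sqrt3}{2}|v|\le|v+n|\le|v|$ and $\|n\|\le\nu|v|/2$, which gives both inequalities.
\end{proof}

The graph of $f$ is spacelike when the operator norm $\|Df\|$ is less than $1$. In that case
\begin{equation}\label{eq:H}
\nu^2=\frac{1+\|Df\|^2}{1-\|Df\|^2},\qquad \mc=\big(0,\,g^{ij}(Df)\,\pd_{ij}f\big)^\perp,
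\end{equation}
where $(g^{ij})$ is the inverse of $g_{ij}=\delta_{ij}-\pd_if\cdot\pd_jf$. By Lemma~\ref{lem:tilt}(2), $|g^{ij}\pd_{ij}f|\le|\mc|$.

\subsection{Regularity radius}
We fix $\delta=\delta(p,m)\in(0,1/2]$ so small that every $C^2$ map $f\colon B_1\subset\R^p\to\R^m$ with $\|Df\|\le\delta$ satisfies
\begin{equation}\label{eq:CZ}
[Df]_{C^{0,1/2}(B_{1/2})}\le C\big(1+\sup|\mc|\big).
\end{equation}
This is possible by Morrey's inequality and the interior $W^{2,2p}$ estimate for operators whose coefficients are uniformly close to those of the Laplacian \cite[proof of Theorem~9.11]{GT}, applied to each component of $f$.

For a spacelike submanifold $M$, let $B(X,\rho)$ and $\overline B(X,\rho)$ be its open and closed intrinsic balls.

\begin{de}
The \emph{regularity radius} $r(X)=r_M(X)\in(0,\infty]$ is the supremum of the $\rho$ such that $\overline B(X,\rho)$ is compact and all tangent planes along it have slope at most $\delta$ over $T_XM$.
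\end{de}

This radius is invariant under isometries, scales like a length, and is bounded below on compact subsets of $M$. If $U\subset M$ is open, then $r_U\le r_M$.

\begin{lem}\label{lem:local}
Let $X\in M$ and $\rho\in(0,\infty)$.
\begin{enumerate}
\item Suppose that $\overline B(X,\rho')$ is compact for all $\rho'<\rho$. There is a $C^2$ map $F$ from $\{\xi\in T_XM:|\xi|<\rho\}$ to $(T_XM)^\perp$ such that $X+\xi+F(\xi)\in\overline B(X,|\xi|)$.
\item If $\rho\le r(X)$, then $F$ is $\delta$-Lipschitz for $|\cdot|$, and its graph contains $B(X,\rho/2)$.
\item $r(X)\nu(X)\le2\operatorname{diam}M$, where the diameter is the Euclidean one.
\item Let $M$ be achronal, $\rho\le r(X)$ and $K\ge1$. If $Y\in M$ satisfies $\pr{Y-X,Y-X}\le K^2\rho^2$, then $\|Y-X\|\le4K^2\rho\,\nu(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The projection $Y\mapsto(Y-X)^\top$ from $M$ to $T_XM$ is a local diffeomorphism which does not decrease lengths. A partial lift of a radial segment of length less than $\rho$ therefore stays in a compact ball, so the whole segment lifts. These lifts define $F$.

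If $\rho\le r(X)$, the projection increases lengths in $B(X,\rho)$ by a factor at most $2/\sqrt3$. Uniqueness of lifts then gives (2).

For (3), let $e$ be a unit tangent vector with $\|e\|=\nu(X)$. By Lemma~\ref{lem:tilt}(1), $\|se+F(se)\|\ge s\nu(X)/2$ for $0<s<r(X)$.

For (4), write $Y=X+\xi+n$ with $\xi$ tangent and $n$ normal at $X$, so that $|n|\le|\xi|$. If $|\xi|\ge\rho$, compare $Y$ with the points of the graph of $F$ over the segment $[0,\xi]$. Achronality gives $|n|\le|\xi|-\rho/2$, hence $|\xi|^2-|n|^2\ge\rho|\xi|/2$. In all cases $|\xi|\le2K^2\rho$, and Lemma~\ref{lem:tilt}(1) concludes.
\end{proof}

\begin{lem}\label{lem:conv}
Let $O\subset\R^p$ be open, and let $f_k\colon O\to\R^m$ be $C^2$ maps whose graphs lie in spacelike submanifolds $M_k$. Assume that $|f_k|$, $\nu$, $|\mc|$ and $1/r_{M_k}$ are bounded on these graphs over each compact subset of $O$, uniformly in $k$. Then $(f_k)$ is bounded in $C^{1,1/2}_{\rm loc}(O)$, and a subsequence converges in $C^1_{\rm loc}$ to a map $f$ with spacelike graph.

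If moreover $g^{ij}(Df_k)\pd_{ij}f_k-V(x,f_k,Df_k)\to0$ locally uniformly, for a smooth map $V$, then $f$ is smooth and $g^{ij}(Df)\pd_{ij}f=V(x,f,Df)$.
\end{lem}
\begin{proof}
We work over a compact set, and constants may depend on the assumed bounds. Apply \eqref{eq:CZ}, after rescaling, to the map $F$ of Lemma~\ref{lem:local} at $X=(x,f_k(x))$. The point $Y=(y,f_k(y))$ has intrinsic distance at most $|x-y|$ from $X$ when $y$ is close to $x$. So $T_YM_k$ has slope at most $C|x-y|^{1/2}$ over $T_XM_k$. Since the tilt is bounded, $\|Df_k(x)-Df_k(y)\|\le C|x-y|^{1/2}$.

The coefficients $g^{ij}(Df_k)$ are thus locally equicontinuous and uniformly elliptic. By \cite[Theorem~9.11]{GT}, $(f_k)$ is bounded in $W^{2,2p}_{\rm loc}$. The equation passes to the weak limit, and elliptic regularity \cite[Theorem~9.19]{GT}, applied repeatedly to each component, shows that $f$ is smooth.
\end{proof}

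\section{Pseudo-hyperbolic space}\label{sec:hyp}

\subsection{Admissible boundaries}
A spacelike submanifold $\Sigma\subset\hyp^{p,q}$ is also a spacelike submanifold of $\R^{p,q+1}$. Its mean curvature vector there is
\begin{equation}\label{eq:lap}
\Delta X=\mc+pX.
\end{equation}
On $\hyp^{p,q}$ we have $|t|^2=1+|x|^2$. If $\Sigma$ is entire, its projection to $\R^p$ is therefore a proper local diffeomorphism, hence a diffeomorphism. So $\Sigma$ is the graph of a $1$-Lipschitz map $\R^p\to\R^{q+1}$. In particular $\pr{X,Y}\le-1$ for $X,Y\in\Sigma$.

The boundary $\pd\hyp^{p,q}$ is the space of null rays of $\R^{p,q+1}$, which we identify with $\sph^{p-1}\times\sph^q$. The asymptotic boundary $\pd\Sigma$ consists of the limits of the rays through diverging sequences of $\Sigma$. A subset $\Lambda$ is \emph{admissible} if it is the graph of a $1$-Lipschitz map $\lambda\colon\sph^{p-1}\to\sph^q$ whose image contains no antipodal pair. Equivalently, $\Lambda$ projects onto $\sph^{p-1}$, satisfies $\pr{\zeta,\zeta'}\le0$ for all $\zeta,\zeta'\in\Lambda$, and contains no pair $\pm\zeta$. For $q=1$ this is the notion used in \cite{Tre}. The \emph{invisible domain} of $\Lambda$ is
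\[\Omega(\Lambda)=\{X\in\hyp^{p,q}:\pr{X,\zeta}<0\text{ for all }\zeta\in\Lambda\}.\]
The following facts are standard; we include short proofs.

\begin{lem}\label{lem:adm}
Let $\Sigma$ be an entire spacelike submanifold.
\begin{enumerate}
\item $\pd\Sigma$ is admissible and $\Sigma\subset\Omega(\pd\Sigma)$.
\item For $o\in\Omega(\pd\Sigma)$, the function $u=-\pr{\cdot,o}$ satisfies $u>-1$ and $\|X\|\le C(2+u(X))$ on $\Sigma$, with $C$ depending on $o$ and $\pd\Sigma$.
\end{enumerate}
Moreover, if the graph of $\lambda$ is admissible, the image of $\lambda$ lies in an open hemisphere.
\end{lem}
\begin{proof}
Taking limits, $\pd\Sigma$ projects onto $\sph^{p-1}$ and $\pr{\zeta,\zeta'}\le0$ on it. Fix $X\in\Sigma$. By Lemma~\ref{lem:local}(4), $-2-2\pr{X,Y}=\pr{Y-X,Y-X}$ grows at least linearly in $\|Y\|$ on $\Sigma$. Thus $\pr{X,\zeta}<0$ on $\pd\Sigma$, which proves (1).

For (2), apply an isometry so that $o=(0,e)$. Then $\pd\Sigma$ is the graph of a map $\lambda$ with $\lambda\cdot e\ge c$ for some $c>0$. Let $X=(x,t)\in\Sigma$, with $x=|x|\xi$ and $\xi\in\sph^{p-1}$. By (1), $t\cdot\lambda(\xi)>|x|$. As $|t|^2=1+|x|^2$, the component of $t$ orthogonal to $\lambda(\xi)$ has norm less than $1$. Hence $u(X)=t\cdot e>c|x|-1$, and (2) follows.

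Finally, let $\zeta(\xi)=(\xi,\lambda(\xi))$ parametrize an admissible boundary. For fixed $\xi$, the function $\pr{\zeta(\xi),\zeta(\cdot)}$ is non-positive, and it is negative at $-\xi$. Integrating it over $\sph^{p-1}$ gives $\lambda(\xi)\cdot\int\lambda>0$.
\end{proof}

\subsection{The ball model}\label{sub:ball}
Let $\ball=\{Y\in\R^{p,q}:\pr{Y,Y}<1\}$. The inverse stereographic projection
\[\Psi(Y)=\frac{(2Y,\,1+\pr{Y,Y})}{1-\pr{Y,Y}}\]
is a diffeomorphism from $\ball$ onto the part of $\hyp^{p,q}$ where the last coordinate is greater than $-1$. It pulls the metric back to $e^{2\omega}\pr{\cdot,\cdot}$, where $e^\omega=2/(1-\pr{Y,Y})$.

Let $\Lambda$ be admissible. By Lemma~\ref{lem:adm}, after a rotation of $\R^{q+1}$ we have $\lambda=(\lambda',\lambda_0)\in\R^q\times\R$ with $\lambda_0>0$. Define a bounded open set $D$ and a map $\varphi\colon\pd D\to\R^q$ by
\[D=\{s\xi:\xi\in\sph^{p-1},\ 0\le s<1/\lambda_0(\xi)\},\qquad\varphi\Big(\frac{\xi}{\lambda_0(\xi)}\Big)=\frac{\lambda'(\xi)}{\lambda_0(\xi)}.\]
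For $a\in\pd D$, put $Y_a=(a,\varphi(a))$. The vectors $(Y_a,1)$ span the rays of $\Lambda$. Hence $\pr{Y_a,Y_a}=1$ and $\pr{Y_a,Y_b}\le1$, so $\varphi$ is $1$-Lipschitz. The graph over $D$ of any $1$-Lipschitz extension of $\varphi$ lies in
\[W=\{(x,t)\in D\times\R^q:|t-\varphi(a)|\le|x-a|\text{ for all }a\in\pd D\}.\]

\begin{lem}\label{lem:W}
$W\subset\ball$, and $\varphi$ has no null chord.
\end{lem}
\begin{proof}
Let $(x,t)\in W$, and choose $a\in\pd D$ with $x\in[0,a)$. Then $|t|\ge|\varphi(a)|-|a|+|x|$, that is,
\[\alpha:=|x|-|t|\le\alpha_0:=|a|-|\varphi(a)|\le|a|.\]
If $\alpha\le0$, then $(x,t)\in\ball$. Otherwise
\[|x|^2-|t|^2=\alpha(2|x|-\alpha)<\alpha(2|a|-\alpha)\le\alpha_0(2|a|-\alpha_0)=1.\]

If $[a,b]$ were a null chord, the point $Y=(Y_a+Y_b)/2$ would lie over $D$ and satisfy $\pr{Y,Y}=1$. For $c\in\pd D$ we would have $\pr{Y-Y_c,Y-Y_c}=2-2\pr{Y,Y_c}\ge0$. So $Y\in W\setminus\ball$, which is impossible.
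\end{proof}

\section{A maximum principle}\label{sec:uni}

The existence part of Theorem~\ref{teo:C} is a case of Theorem~\ref{teo:A}, because $hN+Z^\perp$ is tame by Lemma~\ref{lem:tilt}(2). In this section we prove the other part. Solutions of these equations are smooth, by elliptic regularity.

\begin{proof}[Proof of Theorem~\ref{teo:C} (Uniqueness)]
We treat both items together, with $h=0$ in the first. Suppose that $\Sigma_1\ne\Sigma_2$ are two solutions, and let $S$ be the supremum of $\pr{X,Y}$ on $\Sigma_1\times\Sigma_2$. Two distinct points of $\hyp^{p,q}$ over the same $x\in\R^p$ have scalar product greater than $-1$, so $S>-1$. Lemma~\ref{lem:adm}(2), with $o=X$, gives $S\le1$.

\step{1}{Penalization}
Fix $o\in\Omega(\Lambda)$ and let $u=-\pr{\cdot,o}$. By Lemma~\ref{lem:adm}(2), for $\eps>0$ the function
\[\pr{X+\eps o,Y+\eps o}=\pr{X,Y}-\eps u(X)-\eps u(Y)-\eps^2\]
attains its maximum on $\Sigma_1\times\Sigma_2$. From now on $(X,Y)$ denotes a maximum point, which depends on $\eps$. Since $u>-1$, the maximum value tends to $S$ as $\eps\to0$. Consequently $\pr{X,Y}\to S$ and $\eps u(X),\eps u(Y)\to0$. Hence also $\eps\|X\|,\eps\|Y\|\to0$.

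Put $X'=X+\eps o$ and $Y'=Y+\eps o$. The first order condition says that $Y'\perp T_X\Sigma_1$ and $X'\perp T_Y\Sigma_2$. The projection $T_X\Sigma_1\to T_Y\Sigma_2$ does not decrease lengths. Its singular value decomposition gives orthonormal bases $(e_i)$ and $(e_i')$ of the two planes with $\pr{e_i,e_i'}\ge1$. We sum the second derivatives along the geodesics of $\Sigma_1\times\Sigma_2$ tangent to $(e_i,e_i')$. By \eqref{eq:lap},
\[0\ge2p+\pr{pX+\mc_1,Y'}+\pr{pY+\mc_2,X'},\]
and therefore
\begin{equation}\label{eq:max}
\limsup_{\eps\to0}\big(\pr{\mc_1,Y'}+\pr{\mc_2,X'}\big)\le-2p(1+S)<0.
\end{equation}

\step{2}{The Killing field}
We have $Z(X)=AX$ with $A$ skew-symmetric for $\pr{\cdot,\cdot}$. By the first order condition, the contribution of $Z^\perp$ to the sum in \eqref{eq:max} is
\[\pr{AX,Y'}+\pr{AY,X'}=\eps\pr{AX+AY,o},\]
which tends to $0$. This contradicts \eqref{eq:max} when $h=0$.

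\step{3}{The function $h$}
Now $q=1$. Write $Y'=\alpha_1X+\beta_1N_1$ and $X'=\alpha_2Y+\beta_2N_2$. The contribution of $hN$ is $-h(X)\beta_1-h(Y)\beta_2$. Since $\pr{X',X'}$ and $\pr{Y',Y'}$ tend to $-1$, and $\alpha_i\to-S$, we have $\beta_i^2\to1-S^2$. If $S=1$, the contribution tends to $0$, because $h$ is bounded.

If $S<1$, then $|\pr{X,Y}|<1$ for small $\eps$. The normalized non-negative combinations of $X$ and $Y$ form a timelike geodesic segment in $\Omega(\Lambda)$. Passing to a sequence of $\eps$, and exchanging $\Sigma_1$ and $\Sigma_2$ if necessary, we may assume that $X$ is its future endpoint. Then $h(X)\ge h(Y)$.

The orthogonal projection of $Y+s\eps o$ onto $X^\perp$ has scalar square tending to $S^2-1<0$, uniformly in $s\in[0,1]$. It is past-directed for $s=0$, hence also for $s=1$. So $\beta_1\to-\sqrt{1-S^2}$, and in the same way $\beta_2\to\sqrt{1-S^2}$. The contribution of $hN$ thus differs from $(h(X)-h(Y))\sqrt{1-S^2}\ge0$ by a quantity tending to $0$. In both cases \eqref{eq:max} is contradicted.
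\end{proof}

\section{Estimates and completeness}\label{sec:est}

In this section $M$ is a spacelike submanifold of $\R^{p,m}$. We use the following Bernstein theorem.

\begin{teo}[{\cite[Theorem~4.2]{JX}}]\label{teo:JX}
If the graph of a smooth map $f\colon\R^p\to\R^m$ is spacelike and has $\mc=0$, then $f$ is affine.
\end{teo}

\subsection{Local estimates}
Our hypotheses compare $|\mc|$ with $1/r$, and not only with a constant. This is what will allow linear growth in Section~\ref{sec:comp}.

\begin{lem}\label{lem:intrinsic}
There is $\eps_1\in(0,1)$ with the following property. If $\overline B(X,\rho)$ is compact and $|\mc|\min(\rho,r)\le\eps_1$ on it, then $r(X)\ge\eps_1\rho$.
\end{lem}
\begin{proof}
Otherwise, for every $k\ge2$ there is a counterexample $(M_k,X_k,\rho_k)$ with $1/k$ in place of $\eps_1$. Let $S_k\in(k,\infty)$ be the supremum of
\[\frac{\rho_k-\operatorname{dist}(X_k,Y)}{r(Y)}\]
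on the ball, and let $Y_k$ be a point where this quotient is at least $S_k/2$. After a dilation and an isometry, $Y_k=0$, $T_0M_k=\R^p\times\{0\}$ and $r(0)=1$.

Put $R_k=(\rho_k-\operatorname{dist}(X_k,0))/2$, so that $R_k\ge S_k/4$. The ball $\overline B(0,R_k)$ is compact. On it $r\ge R_k/S_k\ge1/4$, hence $|\mc|\le4/k$. By Lemma~\ref{lem:local}(1), it contains the graph of a map $f_k$ defined on $\{|x|<R_k\}$, with $f_k(0)=0$ and $Df_k(0)=0$. By Lemma~\ref{lem:tilt}(4), the tilt at most doubles over each segment of length $1/5$. So $\nu\le2^{5|x|+1}$ at $(x,f_k(x))$.

By Lemma~\ref{lem:conv} and a diagonal argument, a subsequence of $(f_k)$ converges in $C^1_{\rm loc}(\R^p)$ to a smooth map with spacelike maximal graph. The limit is $0$ by Theorem~\ref{teo:JX}. For large $k$ we then have $\|Df_k\|\le\delta$ on $\{|x|\le5\}$. The graph over this set is compact and contains $\overline B(0,2)$. So $r(0)\ge2$, a contradiction.
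\end{proof}

\begin{pro}\label{pro:grad}
There are $\eps_2\in(0,\eps_1]$ and $C_0\ge1$ with the following property. Let $M$ be achronal, $o\in M$, $z(X)=\pr{X-o,X-o}$ and $0<\rho\le R$. Assume that $M\cap\{z\le R^2\}$ is compact and that
\[|\mc|\min(\rho,r_U)\le\eps_2\qquad\text{on }U=M\cap\{z<R^2\}.\]
Then $|\nabla z|\le C_0R^2/\rho$ on $M\cap\{z\le R^2/2\}$, and $r_M(o)\ge\rho/C_0$.
\end{pro}
\begin{proof}
Let $w=R^2-z$, so that $0<w\le R^2$ on $U$. The function $|\nabla w|\,w^p$ attains a positive maximum over $U$ at some point $X$. Put $\ell=w(X)/|\nabla w(X)|$. We claim that, if $\eps_2$ is small enough,
\begin{equation}\label{eq:claim}
\ell\ge\eps_2\min\big(\rho,\,w(X)/R\big).
\end{equation}

\step{1}{The claim implies the statement}
By \eqref{eq:claim}, on $U$ we have
\[|\nabla w|\,w^p\le w(X)^{p+1}/\ell\le\eps_2^{-1}R^{2p+2}/\rho.\]
Hence $|\nabla z|\le C_1R^2/\rho$ on $\{z\le R^2/2\}$, with $C_1=2^p/\eps_2$. It follows that $\overline B(o,\rho/(4C_1))$ lies in $\{z\le R^2/4\}$, so it is a compact ball of $U$. Lemma~\ref{lem:intrinsic}, applied in $U$, gives $r_M(o)\ge r_U(o)\ge\eps_1\rho/(4C_1)$.

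\step{2}{Blow-up}
Suppose that for every large $k$ the claim has a counterexample with $\eps_2=1/k$. We omit the index $k$ from its data. After a dilation and an isometry, $X=0$, $T_0M=\R^p\times\{0\}$ and $\ell=1$. Then $R\ge\rho>k$ and $w(0)>kR$. The function $v_k=w/w(0)$ satisfies $v_k(0)=1$ and
\begin{equation}\label{eq:v}
|\nabla v_k|\,v_k^p\le1\quad\text{on $U$, with equality at }0.
\end{equation}
So $|\nabla(v_k^{p+1})|\le p+1$ on $U$. For $b=1/(2p+2)$ we get $v_k^{p+1}\ge1/2$ on $\overline B(0,b)$, which is therefore a compact ball of $U$.

Lemma~\ref{lem:intrinsic} gives $r_U\ge\eps_1b/2$ on $\overline B(0,b/2)$. Hence $|\mc|\to0$ uniformly there. By Lemmas~\ref{lem:local} and~\ref{lem:conv}, the local graphs over $\{|x|<\eps_1b/2\}$ subconverge in $C^1_{\rm loc}$ to a smooth maximal graph $M_\infty$.

Explicitly,
\[v_k(Y)=1+\pr{a_k,Y}-\frac{\pr{Y,Y}}{w(0)},\qquad a_k=\frac{2o}{w(0)}.\]
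The $\R^p$-component of $a_k$ is the unit vector $\nabla v_k(0)$, and $\pr{a_k,a_k}=4z(0)/w(0)^2$ lies in $[0,4/k^2]$. So $a_k$ subconverges to a null vector $a$. As $w(0)\to\infty$, inequality \eqref{eq:v} passes to the function $v=1+\pr{a,\cdot}$ on $M_\infty$, with equality at $0$.

\step{3}{Maximum principle}
On $M_\infty$ we have $\operatorname{Hess}v=\pr{\sff,a}$, so $v$ is harmonic. Choose an orthonormal basis at $0$ with $e_1=\nabla v(0)$. The function $\log|\nabla v|+p\log v$ has a maximum at $0$. Its gradient vanishes, so $v_{11}=-p$ and $v_{1j}=0$ for $j>1$. Since the Hessian is traceless,
\[|\operatorname{Hess}v|^2\ge p^2+\frac{p^2}{p-1}.\]
Since $a$ is null, $|a^\perp|=|a^\top|=1$ at $0$. The normal space is negative definite, so the Gauss equation gives
\[\operatorname{Ric}(e_1,e_1)=\sum_j|\sff(e_1,e_j)|^2\ge\pr{\sff(e_1,e_1),a}^2=p^2.\]
By Bochner's formula, at $0$,
\begin{align*}
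\Delta\big(\log|\nabla v|+p\log v\big)&=|\operatorname{Hess}v|^2+\operatorname{Ric}(e_1,e_1)-2\sum_jv_{1j}^2-p\\
&\ge\frac{p^2}{p-1}-p>0.
\end{align*}
This is impossible at a maximum, and the claim follows.
\end{proof}

\subsection{Global estimates}
\begin{teo}\label{teo:flat}
Let $M\subset\R^{p,m}$ be a spacelike graph over $\R^p$, let $o\in M$, and put $s(X)=\log(1+\pr{X-o,X-o})$. Suppose that $|\mc|\le\kappa(s)$, where $\kappa$ is positive and non-decreasing and $\int_0^\infty ds/\kappa(s)=\infty$. Then $M$ is complete.
\end{teo}
\begin{proof}
The function $z=e^s-1$ is proper on $M$ by Lemma~\ref{lem:local}(4). Let $X\in M$ with $z(X)\ge1$, and put $R^2=2z(X)$. On $\{z<R^2\}$ we have $s\le s(X)+1$. So Proposition~\ref{pro:grad} applies with $\rho=\eps_2/(1+\kappa(s(X)+1))$. It gives
\[|\nabla s|\le C\big(1+\kappa(s+1)\big)\qquad\text{on }\{z\ge1\}.\]
As $\kappa\ge\kappa(0)>0$, the integral of $1/(1+\kappa(s+1))$ diverges. Hence every divergent path has infinite length.
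\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:B}]
Assume (2), and regard $\Sigma$ as a graph in $\R^{p,q+1}$. We have $e^s=2\cosh\varrho-1\ge e^\varrho/2$, so $\varrho\le s+1$. By \eqref{eq:lap}, the mean curvature of $\Sigma$ in $\R^{p,q+1}$ has norm at most $p+\kappa(s+1)$. So Theorem~\ref{teo:flat} applies. The converse is Proposition~\ref{pro:incomplete}.
\end{proof}

\begin{oss}
If $\mc$ is parallel in $\hyp^{p,q}$, then $\mc+pX$ is parallel in $\R^{p,q+1}$. In this special case completeness can also be read off from \cite[Theorem~3.3]{JX}.
\end{oss}

\section{A compactness result}\label{sec:comp}

We now allow the mean curvature to grow linearly with the tilt.

\begin{pro}\label{pro:scale}
There is $c>0$ with the following property. Let $M\subset\R^{p,m}$ be a spacelike graph over the ball $\{|x-x_0|<d\}$, with $|\mc|\le L\nu$. Then the point $o\in M$ over $x_0$ satisfies
\[r(o)\,\nu(o)\ge c\min(d,1/L).\]
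\end{pro}
\begin{proof}
The ball is convex, so $M$ is achronal. The number $\sigma=r(o)\nu(o)$ is finite by Lemma~\ref{lem:local}(3). Put $K=2C_0$, and suppose that
\[4K^2\sigma<d\qquad\text{and}\qquad16K^2L\sigma\le\eps_2.\]
We use the notation of Proposition~\ref{pro:grad}, with $\rho=R=Kr(o)$. By Lemma~\ref{lem:local}(4), $M\cap\{z\le R^2\}$ lies within Euclidean distance $4K^2\sigma$ of $o$. It is therefore compact, and $\operatorname{diam}U\le8K^2\sigma$. Lemma~\ref{lem:local}(3), applied to $U$ at each of its points, gives
\[|\mc|\,r_U\le L\nu\,r_U\le16K^2L\sigma\le\eps_2.\]
Proposition~\ref{pro:grad} yields $r(o)\ge Kr(o)/C_0=2r(o)$, which is absurd.
\end{proof}

\begin{teo}\label{teo:comp}
Let $D\subset\R^p$ be open, possibly equal to $\R^p$. Let $f_k\colon\R^p\to\R^m$ be $1$-Lipschitz maps converging uniformly to a bounded map $f$. Assume that the graphs of the $f_k$ are $C^2$ and spacelike over $D$, and that over each compact subset of $D$ they satisfy $|\mc|\le L\nu$, with $L$ independent of $k$.

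If $f$ has no null chord, then $\nu$, $|\mc|$ and $1/r$ are bounded over each compact subset of $D$, uniformly in $k$. In particular, Lemma~\ref{lem:conv} applies.
\end{teo}
\begin{proof}
Let $\mathcal S\subset D$ be the set of points having no neighbourhood over which the tilts are uniformly bounded. The set $\mathcal S\cup\pd D$ is closed. By Proposition~\ref{pro:scale}, it suffices to show that $\mathcal S$ is empty. Let $\Gamma$ be the graph of $f$ over $\R^p$.

\step{1}{Null segments}
We show that each point $X\in\Gamma$ over $\mathcal S$ is the midpoint of a non-trivial null segment of $\Gamma$ lying over $\mathcal S$.

Along a subsequence, there are points $X_k\to X$ of the graphs with tilts $\nu_k\to\infty$. Restrict the graphs to a ball around the projection of $X$, with closure in $D$. By Proposition~\ref{pro:scale}, there is $\sigma>0$ such that $r(X_k)\ge3\sigma/\nu_k$ for large $k$. Let $F_k$ and $J_k$ be the maps given at $X_k$ by Lemmas~\ref{lem:local} and~\ref{lem:tilt}(3). Choose unit tangent vectors $e_k$ at $X_k$ with $\|e_k\|=\nu_k$. We may assume that $e_k/\nu_k$ converges to a vector $e$, which is null and non-zero.

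Let $|s|\le\sigma$. The map $\xi\mapsto se_k/\nu_k-J_kF_k(\xi)$ is a contraction of the ball $\{|\xi|\le2\sigma/\nu_k\}$ of the tangent plane into itself. Its fixed point $\xi_k$ gives the following point of the $k$-th graph:
\[X_k+\xi_k+F_k(\xi_k)=X_k+s\frac{e_k}{\nu_k}+\big(F_k(\xi_k)-J_kF_k(\xi_k)\big).\]
The last term has Euclidean norm at most $\sqrt2\,\sigma/\nu_k$, so these points converge to $X+se$. Their tilt is at least $\nu_k/2$, by Lemma~\ref{lem:tilt}(4). Hence $X+se$ belongs to $\Gamma$ and lies over $\mathcal S$.

\step{2}{Null-related points}
Call $X$ and $Y$ \emph{null-related} if $\pr{X-Y,X-Y}=0$. We need two facts.

First, a point $Y\in\Gamma$ which is null-related to the midpoint of a null segment of $\Gamma$ is null-related to all its points. Indeed, $\pr{\cdot-Y,\cdot-Y}$ is affine and non-negative on the segment.

Second, if $E\subset\Gamma$ consists of pairwise null-related points, then so does its convex hull, and this hull lies in $\Gamma$. Indeed, the differences of points of $E$ span a totally isotropic subspace, by polarization. Moreover, the segment between two null-related points of $\Gamma$ lies in $\Gamma$, by the equality case of the triangle inequality.

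\step{3}{A null chord}
Suppose that $X\in\Gamma$ lies over $\mathcal S$. Let $E\ni X$ be a maximal set of pairwise null-related points of $\Gamma$ lying over $\mathcal S\cup\pd D$. It is closed by maximality, and bounded because $f$ is bounded.

By Step~1, the first fact and maximality, every point of $E$ over $\mathcal S$ is the midpoint of a segment contained in $E$. So all extreme points of the convex hull of $E$ lie over $\pd D$. If $\pd D$ is empty, this is already a contradiction. Otherwise $X$ belongs to a simplex whose vertices are points of $E$ over $\pd D$. By the second fact, this simplex projects bijectively onto a simplex of $\R^p$ on which $f$ preserves distances.

Among the faces of the latter which meet $D$, choose one of minimal dimension. It is not a vertex, and its relative boundary is disjoint from $D$. Take a line in the affine span of this face, through a point $x$ of the face lying in $D$. The component of $x$ in the intersection of this line with $D$ is contained in the face. Its closure is a null chord, against the hypothesis.
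\end{proof}

\section{Existence}\label{sec:ex}

\subsection{The Dirichlet problem}
\begin{proof}[Proof of Theorem~\ref{teo:D}]
The condition is necessary, because a solution has $\|Df\|<1$ along every segment in $D$.

Conversely, for $(x,t)\in D\times\R^m$ and a linear map $A$ with $\|A\|<1$, let $V(x,t,A)\in\R^m$ be determined by
\[(0,V)^\perp=\h\big((x,t),\operatorname{graph}A\big).\]
By Lemma~\ref{lem:tilt}(2), $V$ is well defined and smooth. By \eqref{eq:H}, we must solve
\begin{equation}\label{eq:PDE}
g^{ij}(Df)\,\pd_{ij}f=V(x,f,Df)\quad\text{in }D.
\end{equation}
Until Step~5, we assume that $\varphi$ is $\theta$-Lipschitz for some $\theta\in(0,1)$.

\step{1}{A penalized system}
Set $\varphi=0$ outside a sufficiently large ball containing $\overline D$. By Kirszbraun's theorem, this map has a $\theta$-Lipschitz extension to $\R^p$. Choose a cube containing the closed ball in its interior, and extend $\varphi$ and $V$ periodically from this cube. The map $\varphi$ is still $\theta$-Lipschitz. Let $\mathbb T$ be the quotient torus and $E\subset\R^p$ the complement of all the translates of $D$. Put $d(x)=\operatorname{dist}(x,E)$ and
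\[\tau(x,t)=\max_{y\in E}\big(|t-\varphi(y)|^2-|x-y|^2\big).\]
This function is locally Lipschitz and periodic in $x$. Fix $R_0>\sup|\varphi|$ such that $\tau\ge1$ whenever $|t|\ge R_0$.

For $\eta\in(0,1)$, let $\chi_\eta\colon\mathbb T\to[0,1]$ be smooth, supported in $\{d>0\}$ and equal to $1$ on $\{d\ge\eta\}$. Define
\begin{gather*}
\beta_\eta=\min\big(1,\max(0,\tau/\eta)\big),\qquad K_\eta(x)=\frac{p+1}{(1-\theta)(d(x)^2+\eta)},\\
V_\eta=(1-\beta_\eta)\,\chi_\eta V+\beta_\eta K_\eta\,(t-\varphi(x)).
\end{gather*}
The map $V_\eta$ is locally Lipschitz on $\mathbb T\times\R^m\times\{\|A\|<1\}$.

\step{2}{Solving the penalized system}
Fix $\eta$. For $s\in[0,1]$, consider the periodic $C^2$ maps with spacelike graph which satisfy
\begin{equation}\label{eq:homotopy}
g^{ij}(Df)\,\pd_{ij}f=sV_\eta(x,f,Df)+(1-s)f.
\end{equation}
At a maximum point of $|f|^2$ we have $f\cdot g^{ij}\pd_{ij}f\le0$. If $|f|\ge R_0$ there, then $\beta_\eta=1$, and this quantity equals $sK_\eta\,f\cdot(f-\varphi)+(1-s)|f|^2>0$. Hence $|f|<R_0$.

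By tameness and Lemma~\ref{lem:tilt}(2), all these graphs satisfy $|\mc|\le L_\eta\nu$, with $L_\eta$ independent of $s$ and $f$. Every sequence of them has a uniformly convergent subsequence, to which Theorem~\ref{teo:comp} applies on the open set $\R^p$. So there are $\mu\in(0,1)$ and $C_\eta$ such that all solutions satisfy $\|Df\|\le1-\mu$ and $\|f\|_{C^{1,1/2}}\le C_\eta$. Let
\[\mathcal O=\{f\in C^{1,1/2}(\mathbb T,\R^m):\max\|Df\|<1-\mu/2,\ \|f\|_{C^{1,1/2}}<C_\eta+1\}.\]
For $f\in\overline{\mathcal O}$, let $\Phi_s(f)$ be the unique solution $v\in C^{2,1/2}(\mathbb T,\R^m)$ of the uncoupled linear equations
\[g^{ij}(Df)\,\pd_{ij}v-v=s\big(V_\eta(x,f,Df)-f\big).\]
By the maximum principle and Schauder theory, $\Phi$ is a well defined, continuous and compact map from $[0,1]\times\overline{\mathcal O}$ to $C^{1,1/2}$. Fixed points of $\Phi_s$ solve \eqref{eq:homotopy}, so none lies on $\pd\mathcal O$. Moreover $\Phi_0\equiv0\in\mathcal O$. By homotopy invariance of the Leray--Schauder degree, $\Phi_1$ has a fixed point $f_\eta$.

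\step{3}{Confinement}
We claim that $\tau(x,f_\eta(x))<\eta$ for all $x$. By periodicity, the function $|f_\eta(x)-\varphi(y)|^2-|x-y|^2$ attains its maximum on $\R^p\times E$ at some $(x,y)$. Suppose that the maximum is at least $\eta$. Put
\[X=(x,f_\eta(x)),\qquad Y=(y,\varphi(y)),\qquad b=f_\eta(x)-\varphi(y).\]
Then $\beta_\eta(X)=1$ and $|b|^2\ge|x-y|^2+\eta$. Hence
\[(f_\eta(x)-\varphi(x))\cdot b\ge|b|^2-\theta|x-y|\,|b|\ge(1-\theta)|b|^2\ge(1-\theta)(d(x)^2+\eta).\]
It follows that $V_\eta\cdot b\ge p+1$ at $X$.

On the other hand, the restriction of $\pr{\cdot-Y,\cdot-Y}$ to the graph of $f_\eta$ has a minimum at $X$. So $X-Y$ is normal to the graph, and the Laplacian of this function at $X$ is non-negative. By \eqref{eq:H},
\[0\le p+\pr{\mc,X-Y}=p+\pr{(0,V_\eta),X-Y}=p-V_\eta\cdot b\le-1.\]
This contradiction proves the claim.

\step{4}{Removing the penalization}
Along a sequence $\eta\to0$, the maps $f_\eta$ converge uniformly to a $1$-Lipschitz map $f$. For $x\in E$ we have $\tau(x,t)\ge|t-\varphi(x)|^2$. So $f=\varphi$ on $E$, by Step~3.

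On each compact subset of $D$, $K_\eta$ is bounded independently of $\eta$, and $|f_\eta|<R_0$. Hence $|\mc|\le L\nu$ there, with $L$ independent of $\eta$. Since $\theta<1$, there is no null chord. By Theorem~\ref{teo:comp} and Lemma~\ref{lem:conv}, $f$ is $C^1$ in $D$ with $\|Df\|<1$.

It follows that $|f(x)-f(y)|<|x-y|$ for $x\in D$ and $y\in E$. Thus $\tau(x,f(x))<0$ in $D$. Over any compact subset of $D$ we therefore have $\beta_\eta(x,f_\eta(x))=0$ and $\chi_\eta=1$ for small $\eta$. So $f_\eta$ solves \eqref{eq:PDE} there. By Lemma~\ref{lem:conv}, $f$ is a smooth solution of \eqref{eq:PDE}.

\step{5}{General boundary data}
Let $\varphi$ be $1$-Lipschitz with no null chord. Extend it to a bounded $1$-Lipschitz map on $\R^p$, as in Step~1. For $\theta\in(0,1)$, take a solution with boundary values $\theta\varphi$, and extend it by $\theta\varphi$ outside $D$. The resulting maps are $1$-Lipschitz on $\R^p$. Along a sequence $\theta\to1$, they converge uniformly to a map equal to $\varphi$ outside $D$. By Theorem~\ref{teo:comp} and Lemma~\ref{lem:conv}, the limit is a smooth solution of \eqref{eq:PDE} with spacelike graph over $D$.
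\end{proof}

\subsection{The asymptotic problem}
\begin{proof}[Proof of Theorem~\ref{teo:A}]
Let $\Lambda$ be admissible, and use the notation of Subsection~\ref{sub:ball}. If a spacelike submanifold of $\ball$ has mean curvature $\mc_0$ for the flat metric, its mean curvature for $e^{2\omega}\pr{\cdot,\cdot}$ is
\[e^{-2\omega}\big(\mc_0-p(\overline\nabla\omega)^\perp\big),\]
where $\overline\nabla$ is the gradient in $\R^{p,q}$. So we have to prescribe the flat mean curvature
\[\h_0=e^{2\omega}\,\Psi^*\h+p(\overline\nabla\omega)^\perp.\]
Over a compact subset of $\ball$, the conformal map $\Psi$ changes lengths and tilts by bounded factors. Together with Lemma~\ref{lem:tilt}(2), this shows that $\h_0$ is tame on $\ball$.

The set $W$ is closed in $D\times\R^q$, and it is contained in $\ball$ by Lemma~\ref{lem:W}. Choose a smooth function $\chi$ on $D\times\R^q$ which equals $1$ on $W$ and whose support in $D\times\R^q$ lies in $\ball$. Then $\chi\h_0$, extended by zero, is tame on $D\times\R^q$.

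By Lemma~\ref{lem:W}, $\varphi$ has no null chord. So Theorem~\ref{teo:D} gives a solution $f$ for the field $\chi\h_0$. Its graph $M$ over $D$ lies in $W$, where $\chi=1$. Hence $\Sigma=\Psi(M)$ is a connected smooth spacelike submanifold with $\mc=\h$.

As $x\to a\in\pd D$, the point $Y=(x,f(x))$ tends to $Y_a$. So $\Psi(Y)$ diverges, and the ray through it tends to the ray through $(Y_a,1)$. Thus $\Sigma$ is entire and $\pd\Sigma=\Lambda$.
\end{proof}

\appendix
\section{Explicit examples}\label{app}

Write the points of $\hyp^{p,1}$ as $(\xi\sinh s,\,e^{it}\cosh s)\in\R^p\times\mathbb C$, where $(s,\xi)$ are polar coordinates on the hyperbolic space $\hyp^p$. The metric is $g_{\hyp^p}-\cosh^2\!s\,dt^2$. The entire spacelike hypersurfaces are the graphs $t=f$ of the functions $f\colon\hyp^p\to\R$ with $|\nabla f|\cosh s<1$. The first variation of area gives $\mc=HN$, with
\begin{equation}\label{eq:static}
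H\cosh s=\operatorname{div}_{\hyp^p}\big(\gamma\cosh^2\!s\,\nabla f\big),\qquad\gamma=\big(1-|\nabla f|^2\cosh^2\!s\big)^{-1/2}.
\end{equation}
Here $\gamma=-\pr{N,T}$, for $T=(0,ie^{it})$. So $\gamma$ is a smooth function of the point and the tangent plane, and $1\le\gamma\le\nu$ by Lemma~\ref{lem:tilt}(1).

\subsection{Failure of existence and of uniqueness}
\begin{pro}\label{pro:superlinear}
For every $\alpha>0$ there are $A>0$ and a curvature field $\h$ on $\hyp^{p,1}$, with $|\h|\le A\nu^{1+\alpha}$, such that no entire spacelike hypersurface satisfies $\mc=\h$.
\end{pro}
\begin{proof}
Take $\h=A\gamma^{1+\alpha}N$, and suppose that $f$ is a solution. Let $k=(1+\alpha)/\alpha$ and $d\mu=\cosh s\,d\mathrm{vol}_{\hyp^p}$. Fix a non-zero function $\psi\ge0$ in $C^\infty_c(\hyp^p)$, and put $I=\int\psi^k\gamma^{1+\alpha}d\mu$. Multiply \eqref{eq:static} by $\psi^k$ and integrate by parts. By H\"older's inequality,
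\[AI\le k\int\psi^{k-1}\gamma\,|\nabla\psi|\,d\mu\le k\,I^{1-1/k}\,\|\nabla\psi\|_{L^k(\mu)}.\]
Since $\gamma\ge1$, we obtain $A\|\psi\|_{L^k(\mu)}\le k\|\nabla\psi\|_{L^k(\mu)}$. This inequality does not involve $f$, and it fails for large $A$.
\end{proof}

\begin{oss}\label{oss:nonunique}
A totally geodesic spacelike hypersurface of $\hyp^{p,1}$ and a nearby equidistant hypersurface are disjoint entire CMC hypersurfaces with the same boundary. Some bounded smooth function $h$ restricts on each of them to its mean curvature. So monotonicity cannot be dropped from Theorem~\ref{teo:C}.
\end{oss}

\subsection{Failure of completeness}
\begin{pro}\label{pro:incomplete}
Let $\kappa$ be positive and non-decreasing, with $\int_0^\infty ds/\kappa(s)<\infty$. Then $\hyp^{p,q}$ contains an incomplete smooth entire spacelike submanifold with $|\mc|\le\kappa(\varrho)$.
\end{pro}
\begin{proof}
Since $\hyp^{p,1}$ is totally geodesic in $\hyp^{p,q}$, we may take $q=1$. Consider the function equal to $0$ for $s<2$ and to $\kappa(s-1)$ for $s\ge2$. Let $k$ be its convolution with a mollifier supported in $[0,1]$. Then $k$ is smooth, non-decreasing and zero for $s\le2$. Moreover $k(s)\le\kappa(s-1)$ for $s\ge2$, and $k(s)\ge\kappa(s-2)$ for $s\ge3$. The function
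\[y(s)=\int_0^\infty e^{-2p\sigma}k(s-\sigma)\,d\sigma\]
is non-decreasing, vanishes for $s\le2$, and solves $y'+2py=k$. For $s\ge4$ it satisfies $y(s)\ge e^{-2p}\kappa(s-3)$.

Define a radial function $f$ by $f(0)=0$ and $f'\cosh s=y/\sqrt{1+y^2}$. Its graph is entire and spacelike, with $\gamma=\sqrt{1+y^2}$. Take as base point the point over $s=0$. Since $0\le f\le\int_2^\infty ds/\cosh s<1/3$, for $s\ge2$ we have
\[\cosh\varrho=\cosh s\cos f\ge\cosh(s-1).\]
By \eqref{eq:static}, $H=0$ for $s\le2$, while for $s\ge2$
\[0\le H=y'+\big((p-1)\coth s+\tanh s\big)y\le k(s)\le\kappa(s-1)\le\kappa(\varrho).\]
Finally, the radial curves of the graph diverge and have length $\int_0^\infty(1+y^2)^{-1/2}ds<\infty$.
\end{proof}

\end{document}
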